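# A short proof that every graphon is almost all of a finitely forcible graphon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Král', Lovász, Noel and Sosnovec proved that every graphon occupies a $1-\varepsilon$ fraction of the vertices of some finitely forcible graphon. Their proof builds on the universality construction of Cooper, Král' and Martins. We give a short, self-contained proof that uses neither construction. The given graphon is encoded in one orbit of a fixed polynomial map of $[0,1]^4$ and is read back using two rational kernels.

## 1. Introduction

A *graphon* on a probability space $\Omega$ is a symmetric measurable function $W\colon\Omega^2\to[0,1]$. The *degree* of $v\in\Omega$ is $\deg(v)=\int W(v,v')\,dv'$. The *density* of a simple graph $H$ on $\{1,\dots,m\}$ is
$$t(H,W)=\int_{\Omega^m}\prod_{ij\in E(H)}W(v_i,v_j)\,dv_1\cdots dv_m .$$
Two graphons are *weakly isomorphic* if all their densities agree. For example, $W$ is weakly isomorphic to $W^\varphi(u,v)=W(\varphi(u),\varphi(v))$ whenever $\varphi$ is measure preserving.

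A graphon is *finitely forcible* if finitely many densities determine it up to weak isomorphism. Induced densities give the same notion, because for graphs with at most $m$ vertices the two kinds of densities are linear combinations of each other.

**Theorem.** *For every graphon $F$ on $[0,1]$ and every $\varepsilon\in(0,1)$, there is a finitely forcible graphon $W_0$ on $[0,1]$ such that*
$$W_0\big((1-\varepsilon)s,(1-\varepsilon)s'\big)=F(s,s')\qquad\text{for all } s,s'\in[0,1].$$
*Moreover, $W_0$ is forced by the graphs with at most $C/\varepsilon$ vertices, where $C$ is an absolute constant.*

### Previous results

Lovász and Szegedy [6] conjectured that finitely forcible graphons have a simple structure. After several counterexamples, Cooper, Král' and Martins [2] showed that every graphon $F$ occupies a $1/14$ fraction of a finitely forcible graphon. They store the densities of $F$ on all dyadic squares in one real number and decode it with a system of specially designed tiles.

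Král', Lovász, Noel and Sosnovec [5, Theorem 2] improved $1/14$ to $1-\varepsilon$, which is the first assertion of the Theorem. They embed the graphon of [2], force a coordinate system and several checker patterns, and copy $F$ from a small part to a large one, dyadic square by dyadic square. They also showed that the order of the forcing graphs cannot be bounded independently of $\varepsilon$ [5, Theorem 13]. To my knowledge, the combination of [2] and [5], two papers of 36 pages each, is the only previous proof.

### What is new

The contribution is a much shorter proof, which gives the main theorems of [2] and [5] together. The bound $C/\varepsilon$ is a by-product. The construction has eight parts for every $\varepsilon$. It needs no half-graphons, checker patterns, dyadic squares or second copy of $F$.

Beyond basic measure theory and Hilbert space theory, we use only the Weierstrass approximation theorem and the spectral theorem for compact self-adjoint operators. No result on finite forcibility is assumed.

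The proof rests on three observations.

1. A continuous function $h(x,y)$ is determined by comparing $h(x,y)$ with $z$ along a dense sequence of points $(x,y,z)$. One orbit of a polynomial map can list these points together with the outcomes.
2. The natural measure on that orbit solves a fixed-point equation. It is therefore determined by the average of one rational kernel.
3. The graphon $F$ is determined by its $4$-cycle density and one continuous function $h$, a generating function for its moments.

### Ideas taken from elsewhere

Recognising parts by their degrees comes from [4], and Lemma 4 is a special case of a principle in [6, Section 3]. Storing $F$ in the digits of a real number, and using the $4$-cycle to exclude hidden structure, come from [2]. The second half of Lemma 3 reproves [5, Lemma 4]; see also [3]. The part that rounds degrees is a variant of the degree balancing in [5].

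Zhang [7] forced a rational kernel by clearing denominators, and fixed a distribution through a sum of squared moments, in order to construct real-analytic finitely forcible graphons. We apply the same two devices to the measure on an orbit. Storing data in a chaotic orbit is classical symbolic dynamics; see for instance [1].

### Conventions

All spaces are standard Borel. We take all functions to be Borel, which requires changes on null sets only. A kernel is identified with its integral operator on real $L^2$. By the Weierstrass theorem, a probability measure on a cube is determined by its moments.

## 2. Three lemmas

Let $T$ be the polynomial with $T(\sin^2\pi\theta)=\sin^2 10\pi\theta$, a rescaled Chebyshev polynomial of degree $10$. It maps $[0,1]$ to itself. We let it act coordinatewise on $Q=[0,1]^4$.

**Lemma 1 (an orbit determines a function).** *For every continuous $h\colon[0,1]^2\to[0,1]$ there is a point $p\in Q$ whose orbit $T^np=(x_n,y_n,z_n,w_n)$ has the following property. A continuous $g\colon[0,1]^2\to[0,1]$ satisfies*
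$$(2w_n-1)\big(g(x_n,y_n)-z_n\big)\ge0\qquad\text{for all }n\ge0 \tag{1}$$
*if and only if $g=h$.*

*Proof.* The continuous surjection $\theta\mapsto\sin^2\pi\theta$ from $\mathbb R/\mathbb Z$ to $[0,1]$ turns the shift of decimal digits into $T$. List all triples of digit strings of equal length, and concatenate them to form three decimal expansions. Their images $x_0,y_0,z_0$ have an orbit $(x_n,y_n,z_n)$ that is dense in $[0,1]^3$.

Put $b_n=5$ if $h(x_n,y_n)\ge z_n$, and $b_n=0$ otherwise. Let $\theta=0.b_0b_1b_2\ldots$ and $w_0=\sin^2\pi\theta$. The fractional part of $10^n\theta$ lies in $[0.5,0.6]$ in the first case and in $[0,0.1]$ in the second. Hence $w_n>\frac12$ in the first case and $w_n<\frac12$ in the second, so $h$ satisfies (1).

If $g\ne h$, the points $(x,y,z)$ with $z$ strictly between $g(x,y)$ and $h(x,y)$ form a nonempty open subset of $[0,1]^3$. This set contains some $(x_n,y_n,z_n)$. For that $n$, the product in (1) is positive for $h$ and therefore negative for $g$. ∎

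**Lemma 2 (one average determines an orbit).** *Let $p\in Q$ and $\mu=\sum_{n\ge0}2^{-n-1}\delta_{T^np}$. There is a symmetric rational function $R\colon Q^2\to[0,1]$ such that a probability measure $\nu$ on $Q$ satisfies $\iint R\,d\nu\,d\nu=\frac12$ if and only if $\nu=\mu$. The denominator of $R$ is positive on $Q^2$, and the degrees of its numerator and denominator are bounded by an absolute constant.*

*Proof.* For $q,q'\in Q$, the geometric series gives
$$\frac1{6-q\cdot q'}=\sum_{\alpha\in\mathbb Z_{\ge0}^4}c_\alpha\,q^\alpha (q')^\alpha,\qquad\text{with all } c_\alpha>0\text{ and }\sum_\alpha c_\alpha=\tfrac12 .$$
Define
$$D_\alpha(q)=q^\alpha-\tfrac12p^\alpha-\tfrac12(Tq)^\alpha,\qquad R(q,q')=\tfrac12+\sum_\alpha c_\alpha D_\alpha(q)D_\alpha(q').$$
Since $|D_\alpha|\le1$, the series converges uniformly and $0\le R\le1$. Multiplying out shows that $R-\frac12$ is a linear combination of the nine functions $1/(6-r\cdot r')$ with $r\in\{q,p,Tq\}$ and $r'\in\{q',p,Tq'\}$. So $R$ is rational of the stated kind. Also
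$$\iint R\,d\nu\,d\nu=\tfrac12+\sum_\alpha c_\alpha\Big(\int D_\alpha\,d\nu\Big)^2 .$$
This equals $\frac12$ exactly when $\nu$ and $\frac12\delta_p+\frac12T_*\nu$ have the same moments, that is, when
$$\nu=\tfrac12\delta_p+\tfrac12T_*\nu .$$
Here $T_*\nu$ is the image of $\nu$ under $T$. The measure $\mu$ solves this equation. Conversely, iterating it gives $\nu=\sum_{n<m}2^{-n-1}\delta_{T^np}+2^{-m}T^m_*\nu$ for every $m$, so $\nu=\mu$. ∎

For $x,s\in[0,1]$ put
$$k_x(s)=\frac{x}{3-xs}=\sum_{i\ge0}(x/3)^{i+1}s^i\in[0,\tfrac12].$$
Given a graphon $G$ on a probability space $X$ and a measurable map $a\colon X\to[0,1]$, define
$$h_{G,a}(x,y)=\tfrac12\langle GK,K\rangle+\tfrac12\langle K,1\rangle,\qquad\text{where }K=(k_x+k_y)\circ a .$$
This is a continuous function from $[0,1]^2$ to $[0,1]$.

**Lemma 3 (a function determines a graphon).** *Let $F$ be a graphon on $[0,1]$. If $h_{G,a}=h_{F,\mathrm{id}}$ and $t(C_4,G)=t(C_4,F)$, then $a$ is measure preserving and $G=F^a$ almost everywhere.*

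*Proof.* With $\xi_i=(x/3)^{i+1}+(y/3)^{i+1}$, we have the absolutely convergent expansion
$$2h_{G,a}(x,y)=\sum_{i,j\ge0}\langle Ga^i,a^j\rangle\,\xi_i\xi_j+\sum_{i\ge0}\langle a^i,1\rangle\,\xi_i .$$
The coefficient of $(x/3)^{i+1}(y/3)^{j+1}$ is $2\langle Ga^i,a^j\rangle$. So $h_{G,a}$ determines these numbers, hence the first sum, and hence the coefficients of the second sum. Comparing with $h_{F,\mathrm{id}}$ gives
$$\langle a^i,1\rangle=\int_0^1s^i\,ds,\qquad \langle Ga^i,a^j\rangle=\iint F(s,s')\,s^i(s')^j\,ds\,ds' .$$
By the first identity, $a$ is measure preserving. By the second, and the density of polynomials in $L^2[0,1]$, we have $\langle Ge,e\rangle=\langle F^ae,e\rangle$ for every $e$ in the space $V=\{f\circ a: f\in L^2[0,1]\}$.

Take an orthonormal basis $(e_m)$ of $L^2(X)$ with $F^ae_m=\lambda_me_m$. The range of $F^a$ lies in $V$. So if $\lambda_m\ne0$, then $e_m\in V$ and $\langle Ge_m,e_m\rangle=\lambda_m$. Whether or not $\lambda_m=0$, it follows that
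$$\|Ge_m\|^2=\lambda_m^2+\|Ge_m-\lambda_me_m\|^2 .$$
Now $t(C_4,G)$ is the squared Hilbert–Schmidt norm of the operator $G^2$, and $\|G^2e_m\|\ge\langle G^2e_m,e_m\rangle=\|Ge_m\|^2$. Therefore
$$t(C_4,G)=\sum_m\|G^2e_m\|^2\ge\sum_m\|Ge_m\|^4\ge\sum_m\lambda_m^4=t(C_4,F^a)=t(C_4,F).$$
By hypothesis, equality holds throughout. Thus $Ge_m=\lambda_me_m$ for all $m$, and $G=F^a$. ∎

## 3. The construction

Fix $F$ and $\varepsilon$. Put $\eta=\varepsilon/7$ and $h=h_{F,\mathrm{id}}$. Take $p$ from Lemma 1, and $\mu$ and $R$ from Lemma 2. Let $\Omega$ be the probability space formed by eight disjoint *parts*:

- $A=[0,1]$, with $1-\varepsilon$ times Lebesgue measure;
- $Q=[0,1]^4$, with the measure $\eta\mu$;
- six single points $L_i=\{\ell_i\}$, $1\le i\le 6$, each of mass $\eta$.

For $s,s'\in A$, for $q=(x,y,z,w)$ and $q'$ in $Q$, and for $v\in A\cup Q$, define symmetrically
$$W(s,s')=F(s,s'),\qquad W(q,q')=R(q,q'),\qquad W(q,s)=k_x(s)+k_y(s),$$
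$$W(v,\ell_i)=f_i(v),\qquad W(\ell_i,\ell_j)=\gamma_{ij}.$$
It remains to choose the *labels* $f_i$ and the numbers $\gamma_{ij}$.

The first five labels are
$$(f_1,\dots,f_5)(s)=(s,0,0,0,0),$$
$$(f_1,\dots,f_5)(q)=\big(x,\,y,\,z,\,w,\,|(2w-1)(h(x,y)-z)|\big).$$
They lie in $[0,1]$. By Lemma 1, the absolute value signs can be dropped for $\mu$-almost every $q$. The purpose of $f_5$ is to express inequality (1) as an equation.

The sixth label rounds the degrees. It contributes $\eta f_6(v)$ to $\deg(v)$. Let $f_6(v)$ be the unique number in $[0,1)$ for which
$$\deg(v)\in\eta\mathbb Z\ \text{ if }v\in A,\qquad \deg(v)\in\eta(\mathbb Z+\tfrac12)\ \text{ if }v\in Q. \tag{2}$$

Finally, put $\gamma_{ij}=0$ for $i\ne j$. Choose the $\gamma_{ii}\in[0,1]$ one at a time so that the degrees of $\ell_1,\dots,\ell_6$ are distinct and lie outside $\frac\eta2\mathbb Z$. Each choice has to avoid only finitely many values.

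The set $\Delta$ of all degrees in $W$ now has at most $2/\eta+7\le21/\varepsilon$ elements, and *the degree of a vertex determines its part*.

Let $\psi\colon[0,1]\to\Omega$ map $[0,1-\varepsilon]$ linearly onto $A$, and collapse the rest of $[0,1]$, in intervals of the appropriate lengths, onto the countably many atoms of $\Omega$. Then $W_0=W^\psi$ contains $F$ as the Theorem requires and is weakly isomorphic to $W$. So it suffices to force $W$.

## 4. Forcing the construction

An *expression* in the variables $v_1,\dots,v_k$ is a formal finite linear combination of integrals
$$\int\prod_{ij\in E(H)}U(v_i,v_j)\,dv_{k+1}\cdots dv_m,$$
where $H$ is a simple graph on $\{1,\dots,m\}$. It can be evaluated in any graphon $U$. Its *order* is the largest $m$ that occurs.

Constants, $U(u,v)$ and $\deg(v)$ are expressions. Integrating out a variable of an expression gives an expression. So does multiplying by an expression in a single variable, since this glues graphs at one vertex and creates no multiple edges.

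**Lemma 4 (identities transfer).** *Let $\Phi(u,v)$ be an expression of order $m$, possibly constant in one or both variables. Suppose that $t(H,U)=t(H,W)$ for all graphs $H$ with at most $4m$ vertices. If $\Phi=0$ almost everywhere in $W$, then $\Phi=0$ almost everywhere in $U$.*

*Proof.* Consider
$$J=\int\Phi(u,v)\,\Phi(u',v)\,\Phi(u,v')\,\Phi(u',v')\,du\,du'\,dv\,dv' .$$
No two factors share both variables. So $J$ is a fixed linear combination of densities of simple graphs with at most $4m$ vertices, and it has the same value in $U$ and $W$. Viewing $\Phi$ as an operator, $J$ is the squared Hilbert–Schmidt norm of $\Phi\Phi^*$. Hence $J=0$ if and only if $\Phi=0$ almost everywhere. ∎

**Proof of the Theorem.** Let $U$ be a graphon with the same densities as $W$ for all graphs with at most $C/\varepsilon$ vertices. We shall use finitely many identities that hold in $W$ and are chosen independently of $U$. We check at the end that each has order $O(1/\varepsilon)$. For large enough $C$, they therefore all transfer to $U$ by Lemma 4. Null sets are ignored throughout.

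**Step 1: the parts.** The identity $\prod_{c\in\Delta}(\deg(v)-c)=0$ transfers, so all degrees in $U$ lie in $\Delta$. For each part $X$ of $W$, let $X'$ be the set of vertices of $U$ whose degree is one of the degrees occurring in $X$. These eight sets partition the vertices of $U$.

By interpolation on $\Delta$, there is a polynomial $P_X$ of degree less than $|\Delta|$ such that the expression $P_X(\deg(v))$ is the indicator of $X$ in $W$ and of $X'$ in $U$. The value of its integral transfers, so $X'$ and $X$ have the same measure.

Multiplying by these indicators, we may from now on restrict any variable of an identity to a part. We may also use averages over parts, written $\mathbb E$, inside expressions.

**Step 2: the labels and the rational kernels.** For $v\in A'\cup Q'$ put
$$f_i'(v)=\mathbb E_{\ell\in L_i'}\,U(v,\ell)\in[0,1].$$
This is an expression in one variable whose value in $W$ is $f_i$. Define a map $\varphi$ from the vertices of $U$ to $\Omega$, sending each $X'$ into $X$, by
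$$\varphi=f_1'\ \text{ on }A',\qquad \varphi=(f_1',f_2',f_3',f_4')\ \text{ on }Q',\qquad \varphi=\ell_i\ \text{ on }L_i' .$$
Write $a$ for the restriction of $\varphi$ to $A'$. The following identities transfer from $W$:
$$U(v,\ell)=f_i'(v)\ \text{ on }(A'\cup Q')\times L_i',\qquad U=\gamma_{ij}\ \text{ on }L_i'\times L_j', \tag{3}$$
$$f_2'=f_3'=f_4'=f_5'=0\ \text{ on }A', \tag{4}$$
$$U(u,u')=R(\varphi(u),\varphi(u'))\ \text{ on }Q'\times Q', \tag{5}$$
$$U(u,v)=k_{f_1'(u)}(a(v))+k_{f_2'(u)}(a(v))\ \text{ on }Q'\times A'. \tag{6}$$
For (5) and (6), we first clear denominators. The left side becomes one factor $U$ times a polynomial in the labels, and the right side becomes a polynomial in the labels, so both are expressions. After the transfer we can divide again, because the denominators are positive whenever the labels lie in $[0,1]$.

**Step 3: the orbit.** The average of $W$ over $Q\times Q$ is $\frac12$, so the average of $U$ over $Q'\times Q'$ is also $\frac12$. By (5) and Lemma 2, $\varphi$ maps the normalised measure on $Q'$ to $\mu$.

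**Step 4: the graphon $F$.** Let $G$ be the restriction of $U$ to $A'\times A'$, with the measure on $A'$ normalised. Consider the expression
$$\tau(u)=\tfrac12\,\mathbb E_{v,v'\in A'}\,U(u,v)U(v,v')U(v',u)+\tfrac12\,\mathbb E_{v\in A'}\,U(u,v).$$
By (6), its value in $U$ at $u\in Q'$ is $h_{G,a}(f_1'(u),f_2'(u))$. Its value in $W$ at $(x,y,z,w)\in Q$ is $h(x,y)$. So in $W$ we have $f_5=(2f_4-1)(\tau-f_3)$ almost everywhere on $Q$. This identity transfers and gives
$$f_5'=(2f_4'-1)\big(h_{G,a}(f_1',f_2')-f_3'\big)\quad\text{on }Q'. \tag{7}$$

The left side of (7) is nonnegative. By Step 3, $(f_1',\dots,f_4')$ takes each value $T^np$ on a set of positive measure. Hence $g=h_{G,a}$ satisfies (1), and Lemma 1 gives $h_{G,a}=h$.

The $4$-cycle density inside $A$ also transfers, so $t(C_4,G)=t(C_4,F)$. By Lemma 3, $a$ maps the normalised measure on $A'$ to Lebesgue measure, and $G=F^a$.

**Step 5: the rounding label.** By Steps 1, 3 and 4, $\varphi$ is measure preserving. The definition of $\varphi$, together with (4), (7) and $h_{G,a}=h$, shows that $f_i'=f_i\circ\varphi$ for $i\le5$. With (3), (5), (6) and $G=F^a$, this gives $U=W^\varphi$, except possibly between $A'\cup Q'$ and $L_6'$. Therefore, for $v\in A'\cup Q'$,
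$$\deg_U(v)-\deg_W(\varphi(v))=\eta\,\big(f_6'(v)-f_6(\varphi(v))\big).$$
By (2) and the definition of $A'$ and $Q'$, the left side lies in $\eta\mathbb Z$. Thus $f_6'(v)-f_6(\varphi(v))$ is an integer. It exceeds $-1$, since $f_6'\ge0$ and $f_6<1$, so it is nonnegative.

By (3), it follows that $U\ge W^\varphi$ almost everywhere. The two graphons have the same edge density, so $U=W^\varphi$ almost everywhere. Hence $U$ is weakly isomorphic to $W$.

**The orders.** The first identity of Step 1 and each indicator $P_X(\deg(\cdot))$ have order at most $|\Delta|+1$. Every other expression used is built from a bounded number of indicators and edges; for (5), this follows from the degree bound in Lemma 2. Since $|\Delta|\le21/\varepsilon$, all the orders are $O(1/\varepsilon)$ with an absolute constant, as claimed. ∎
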